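\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\dfz}{\triangleq}
\newcommand{\bd}{\bm{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\br}{\bm{r}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bU}{\bm{U}}
\newcommand{\ys}{\by^\star_{k,\mu}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\stmt}[1]{\vspace*{6pt}\noindent\textsc{#1}}
\newcommand{\pf}[1]{\vspace*{6pt}\noindent{\em #1}}
\newcommand{\fin}{~\hfill$\square$}

\begin{document}

\title{Adaptive Distributed Detection by Diffusion: Error Exponents for
Arbitrary Statistics and the Optimal Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matta, Braca, Marano and Sayed proved that the steady-state error probabilities of a diffusion network with step-size $\mu$ decay exponentially in $1/\mu$, with exponents that are common to all agents and linear in the network size. Their theorem requires a moment generating function that is finite everywhere, and they left open the choice of the statistic to be diffused. This work removes the requirement and solves that problem. First, assuming only that the steady state exists, we compute the exponent of each agent and give a necessary and sufficient condition for a large deviations principle to hold. With exponential tails, the exponent can depend on the agent and stay bounded as the network grows. Second, we obtain exact asymptotics below the critical threshold, lattice data included. Third, we determine all pairs of error exponents that can be achieved by any local statistics and any decision rule on the agent's state. This region does not depend on the network, and bounded statistics with a threshold test exhaust it. Finally, we characterize the optimal statistic. Unless the log-likelihood ratio is two-valued, it is optimal at the threshold zero only. In the Gaussian Neyman--Pearson problem, a one-bit quantizer can beat its exponent by an arbitrarily large factor.
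\end{abstract}

\section{Overview}
\IEEEPARstart{D}{iffusion} strategies with a constant step-size $\mu$ let a network of detectors follow a hypothesis that changes over time. The price is that the error probabilities settle at positive values. Matta, Braca, Marano and Sayed~\cite{MBMS1} found how these values scale. For $S$ agents with identically distributed data and a doubly stochastic combination matrix, both are of order $e^{-S\cE/\mu}$, where the constant $\cE$ depends on neither the agent nor the topology.

Two questions remain after that result. The first concerns its hypothesis that the Logarithmic Moment Generating Function (LMGF) of the local statistic is finite on the whole line. An energy detector in Gaussian noise already violates it. The second is raised in the concluding section of~\cite{MBMS1}: which local statistic is best? The log-likelihood ratio is proposed there as a heuristic choice, and it is noted that the optimal test on the steady-state output is unknown as well. We answer both questions at the level of error exponents.

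\subsection{Related Work}
The analysis of~\cite{MBMS1} was refined in~\cite{MBMS2}, which covers right-stochastic matrices and gives exact asymptotics. There, connectivity affects a constant factor but not the exponent. Heterogeneous agents and multiple hypotheses are treated in~\cite{ASL}, and the exponent is optimized over the Perron eigenvector in~\cite{Hu}. The large deviations results of these works assume LMGFs that are finite everywhere, and the local statistic is either given or a log-likelihood ratio. For non-adaptive networks, connectivity can affect the exponent when the links are random~\cite{Bajovic}, and the best decentralized strategy loses a constant factor in error probability~\cite{CSMS}.

In probability theory, infinite weighted sums with everywhere finite LMGF are studied in~\cite{KS}. It is known that a few outlying weights can produce an affine piece in the rate function when the summands have exponential tails. This was found for Gaussian quadratic forms by Bercu, Gamboa and Rouault~\cite{BGR}, and developed by Ma\"ida, Najim and P\'ech\'e~\cite{MNP}. The latter work treats finite sums, and assumes an exponential moment and a large deviations principle for a single summand. Counterexamples without that principle are due to Najim~\cite{Najim}. The mechanism behind our Theorem~1, and the separation of the outliers from the bulk, come from these works. What we add is the absence of tail assumptions, the exact exponent in the irregular case, and a necessary and sufficient condition.

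\subsection{Tools}
Our lower bounds use truncation and tilting, as in the proof of Cram\'er's theorem~\cite{DZ}. The exact asymptotics follow the method of Bahadur and Ranga Rao~\cite{BR}, with a local limit argument in the manner of Stone~\cite{Stone}. To handle arbitrary decision rules we need the steady-state distribution to have a density component even when the data are discrete. For this we borrow the argument of Erd\H{o}s and Kahane on Bernoulli convolutions~\cite{Erdos,Kahane}, in the form stated by Shmerkin~\cite{Shmerkin}.

\vspace*{6pt}\noindent
{\bf Notation.} Random variables are in boldface, and a subscript $h\in\{0,1\}$ on $\P$ or $\E$ indicates hypothesis ${\cal H}_h$. We write $\|u\|$ for the distance from $u$ to the nearest integer, $j$ for the imaginary unit, and $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence. The symbols $c,c_1,c_2,\dots$ denote positive constants that do not depend on $\mu$. Limits in $\mu$ are taken as $\mu\to0$.

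\section{Preliminaries and Main Results}
Agent $\ell\in\{1,\dots,S\}$ computes a local statistic $\bx_\ell(n)$ at time $n$. These variables are independent over time and space. Their distribution does not depend on $n$ but may depend on $\ell$, and at least one of them is non-deterministic. The agents run the adapt-then-combine recursion
\begin{equation}
\by_k(n)=\sum_{\ell=1}^S a_{k,\ell}\big[(1-\mu)\by_\ell(n-1)+\mu\,\bx_\ell(n)\big],
\end{equation}
where $A=[a_{k,\ell}]$ is right-stochastic and primitive. Let $b_{k,\ell}(i)$ be the entries of $A^i$. By the Perron--Frobenius theorem, there are a probability vector $p$ with positive entries and a number $\kappa\in(0,1)$ such that
\begin{equation}
|b_{k,\ell}(i)-p_\ell|\le c\,\kappa^i. \label{eq:perron}
\end{equation}
Reversing time as in~\cite{MBMS1} shows that $\by_k(n)$ converges in distribution to
\begin{equation}
\ys\dfz\mu\sum_{i=1}^\infty\sum_{\ell=1}^S w_{i,\ell}\,\bx_\ell(i),
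\qquad w_{i,\ell}\dfz(1-\mu)^{i-1}b_{k,\ell}(i), \label{eq:ystar}
\end{equation}
whenever this series converges. Our only moment assumption is
\begin{equation}
\E\ln^+|\bx_\ell|<\infty\quad\text{for all }\ell. \label{eq:log}
\end{equation}
It cannot be weakened. By the Borel--Cantelli lemmas, the series converges absolutely almost surely under~(\ref{eq:log}), and otherwise its terms do not tend to zero.

Let $\psi_\ell(t)\dfz\ln\E e^{t\bx_\ell}\in(-\infty,\infty]$. As in~\cite{MBMS1,MBMS2}, put
\begin{equation}
\bar\psi(t)\dfz\sum_{\ell=1}^S\psi_\ell(p_\ell t),\qquad
\phi(t)\dfz\int_0^1\frac{\bar\psi(vt)}{v}\,dv,\qquad
\Phi(\gamma)\dfz\sup_{t\in\R}[\gamma t-\phi(t)].
\end{equation}
We call $\Phi$ the {\em centralized} rate function. In the setting of~\cite{MBMS1} it is the function denoted there by $S\,\Omega$.

We say that $\ys$ obeys a Large Deviations Principle (LDP) with a lower semicontinuous rate function $I$ if $\limsup\mu\ln\P[\ys\in\Gamma]\le-\inf_\Gamma I$ for closed $\Gamma$, and $\liminf\mu\ln\P[\ys\in\Gamma]\ge-\inf_\Gamma I$ for open $\Gamma$. Theorem~3 of~\cite{MBMS1} gives the LDP with $I=\Phi$ when the LMGF is finite everywhere. We proceed as follows.
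\begin{itemize}
\item We find the large deviations of $\ys$ under~(\ref{eq:log}) alone, and identify exactly when the conclusion of~\cite{MBMS1} holds (Theorem~1).
\item We sharpen the exponent to an asymptotic equivalence below a critical threshold (Theorem~2).
\item We determine the achievable pairs of error exponents (Theorem~3).
\item We characterize the optimal local statistic (Theorem~4).
\end{itemize}

\section{The Small-$\mu$ Regime}
\subsection{Large Deviations of $\ys$}
Define
\begin{equation}
\theta^\pm_\ell\dfz\sup\{t\ge0:\psi_\ell(\pm t)<\infty\},\qquad
t_c^\pm\dfz\min_\ell\frac{\theta_\ell^\pm}{p_\ell},\qquad
t_k^\pm\dfz\min_\ell\frac{\theta_\ell^\pm}{\sup_{i\ge1}b_{k,\ell}(i)}.
\end{equation}
Then $t_k^\pm\le t_c^\pm$. The rate function of agent $k$ is obtained by restricting the Fenchel--Legendre transform to real $t$ in $[-t_k^-,t_k^+]$:
\begin{equation}
\boxed{\Phi_k(\gamma)\dfz\sup_{-t_k^-\le t\le t_k^+}[\gamma t-\phi(t)]}
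\end{equation}
We write $\Phi_k^+$ and $\Phi_k^-$ for the same supremum taken only over $t\ge0$ and only over $t\le0$, respectively. The functions $\Phi^\pm$ are defined from $\Phi$ in the same way.

Suppose that $t_k^+<t_c^+$. Then $0<t_k^+<\infty$, and by~(\ref{eq:perron}) the set
\[
\cK\dfz\{(i,\ell):\ t_k^+\,b_{k,\ell}(i)=\theta_\ell^+\}
\]
is finite and nonempty. In this case we put
\begin{equation}
\gamma_k^+\dfz\phi'(t_k^+),\qquad \bz\dfz\sum_{(i,\ell)\in\cK}b_{k,\ell}(i)\,\bx_\ell(i).
\end{equation}
If $t_k^+=t_c^+$, we put $\gamma_k^+=\infty$. The right tail is called {\em regular at agent $k$} if either $t_k^+=t_c^+$ or
\begin{equation}
\lim_{u\to\infty}u^{-1}\ln\P[\bz>u]=-t_k^+. \label{eq:reg}
\end{equation}
The threshold $\gamma_k^-$ and the regularity of the left tail are defined symmetrically. By concavity of $\gamma t-\phi(t)$ in $t$, we have $\Phi_k=\Phi$ between $\gamma_k^-$ and $\gamma_k^+$, while
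\begin{equation}
\Phi_k(\gamma)=\Phi(\gamma_k^+)+t_k^+(\gamma-\gamma_k^+)<\Phi(\gamma)\qquad\text{for }\gamma>\gamma_k^+. \label{eq:affine}
\end{equation}

\stmt{Theorem 1:} {\em (Large deviations for arbitrary statistics). Assume~(\ref{eq:log}). For every agent $k$:
\begin{itemize}
\item[$i)$] For closed $\Gamma$, $\limsup\mu\ln\P[\ys\in\Gamma]\le-\inf_\Gamma\Phi_k$. For open $\Gamma$,
\[
\liminf\mu\ln\P[\ys\in\Gamma]\ge-\inf_\Gamma\Phi,\qquad
\limsup\mu\ln\P[\ys\in\Gamma]\ge-\inf_\Gamma\Phi_k.
\]
\item[$ii)$] For every $\gamma\in\R$,
\begin{equation}
\boxed{\limsup_{\mu\to0}\mu\ln\P[\ys>\gamma]=-\Phi_k^+(\gamma)}
\end{equation}
This is a limit if and only if $\gamma\le\gamma_k^+$ or the right tail is regular at agent $k$. The symmetric statement holds for the left tail.
\item[$iii)$] The variable $\ys$ obeys an LDP if and only if both tails are regular at agent $k$. The rate function is then $\Phi_k$.
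\item[$iv)$] It obeys the LDP with rate function $\Phi$ if and only if $t_k^+=t_c^+$ and $t_k^-=t_c^-$.
\end{itemize}}

\pf{Proof:} See Appendix A.\fin

\subsection{Main Implications of Theorem 1}
Consider the setting of~\cite{MBMS1}, with a common distribution and a doubly stochastic $A$. The columns of $A$ sum to one, so $\max_\ell b_{k,\ell}(i)$ does not increase with $i$. Hence
\begin{equation}
\boxed{t_k^\pm=\frac{\theta^\pm}{\max_\ell a_{k,\ell}},\qquad t_c^\pm=S\,\theta^\pm}
\end{equation}
\begin{itemize}
\item The topology enters the exponent only through the largest weight used by the agent.
\item The conclusion of~\cite[Th.~3]{MBMS1} holds at agent $k$ exactly when both $\theta^+$ and $\theta^-$ belong to $\{0,\infty\}$, or row $k$ of $A$ is uniform.
\item Suppose that the mean is finite and $0<\theta^+<\infty$. Jensen's inequality gives $\phi(t)\ge t\,\E\bx$. If row $k$ has $N_k$ nonzero entries, it follows that $\Phi_k^+(\gamma)\le N_k\,\theta^+(\gamma-\E\bx)$ for $\gamma>\E\bx$. On graphs of bounded degree, the exponent therefore stays bounded as $S\to\infty$.
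\end{itemize}

\subsection{Exact Asymptotics}
The next result extends the exact asymptotics of~\cite{MBMS2} to heterogeneous statistics whose LMGF need not be finite everywhere. It requires neither a finite mean nor a non-lattice condition.

\stmt{Theorem 2:} {\em (Exact asymptotics below the critical threshold). Assume~(\ref{eq:log}), let $0<t<t_k^+$, and let $\gamma=\phi'(t)$. Then
\begin{equation}
\boxed{\P[\ys>\gamma]=(1+o(1))\sqrt{\frac{\mu}{2\pi t^2\phi''(t)}}\;
\exp\Big\{-\Big(\frac1\mu-\frac12\Big)\Phi(\gamma)+\Delta_k(t)\Big\}}
\end{equation}
where $\Delta_k(t)\dfz\sum_{i\ge1}\sum_\ell[\psi_\ell(b_{k,\ell}(i)t)-\psi_\ell(p_\ell t)]$ is absolutely convergent.}

\pf{Proof:} See Appendix B.\fin

\section{The Distributed Detection Problem}
Agent $\ell$ now observes data $\bd_\ell(n)$ with distribution $P_{h,\ell}$ under ${\cal H}_h$, independently over time and space. We assume that $P_{0,\ell}$ and $P_{1,\ell}$ are mutually absolutely continuous. Otherwise the problem is trivial: diffusing the indicator of a set that is null under only one hypothesis gives zero errors in steady state.

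A function $f_\ell$ is {\em admissible} if $\bx_\ell=f_\ell(\bd_\ell)$ satisfies~(\ref{eq:log}) under both hypotheses. A {\em detector} at agent $k$ consists of admissible functions $f_1,\dots,f_S$ that do not depend on $\mu$, together with a decision rule based on $\ys$. The rule may be randomized and may depend on $\mu$ in any way. If $\alpha_{k,\mu}$ and $\beta_{k,\mu}$ are the false-alarm and miss-detection probabilities, the exponents of the detector are
\begin{equation}
\cE_0\dfz\liminf_{\mu\to0}(-\mu\ln\alpha_{k,\mu}),\qquad
\cE_1\dfz\liminf_{\mu\to0}(-\mu\ln\beta_{k,\mu}).
\end{equation}

\subsection{Achievable Exponents}
For one agent, whose index we omit, and for $\lambda\in(0,1)$, define
\begin{align}
G_h(f)&\dfz\int_0^1\ln\E_h\big[e^{vf(\bd)}\big]\,\frac{dv}{v},\nonumber\\
J_\lambda(g)&\dfz-\lambda\,G_0\Big(\frac g\lambda\Big)-(1-\lambda)\,G_1\Big(\frac{-g}{1-\lambda}\Big),\qquad
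C(\lambda)\dfz\sup_{g\text{ admissible}}J_\lambda(g).
\end{align}
The functional $J_\lambda$ is concave and does not change when a constant is added to $g$. We write $C_\ell(\lambda)$ for the value at agent $\ell$.

\stmt{Theorem 3:} {\em (Optimal error exponents). For every $r_0,r_1\ge0$ and every agent $k$, the following are equivalent.
\begin{itemize}
\item[$a)$] Some detector at agent $k$ has $\cE_0>r_0$ and $\cE_1>r_1$.
\item[$b)$] For some $\lambda\in(0,1)$,
\begin{equation}
\boxed{\lambda r_0+(1-\lambda)r_1<\sum_{\ell=1}^S C_\ell(\lambda)} \label{eq:region}
\end{equation}
\item[$c)$] There are bounded functions $f_\ell$ and a constant $\eta$ such that the rule ``decide ${\cal H}_1$ if the state exceeds $\eta$'' has $\cE_0>r_0$ and $\cE_1>r_1$ at all agents.
\end{itemize}}

\pf{Proof:} See Appendix C.\fin

\vspace*{6pt}
Condition~(\ref{eq:region}) involves neither $A$ nor $k$. Thus, once the statistic is optimized, the equivalence of the agents and the linear gain in $S$ found in~\cite{MBMS1} hold for every observation model. The loss described by Theorem~1 can always be recovered by changing the statistic. Taking $r_0=r_1$ shows that the supremum of the Bayesian exponent $\min(\cE_0,\cE_1)$ is $\sup_\lambda\sum_\ell C_\ell(\lambda)$.

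\subsection{The Optimal Statistic}
Consider one agent with $P_0\neq P_1$. Let $L\dfz\ln(dP_1/dP_0)$ and $\psi_L(v)\dfz\ln\E_0e^{vL}$, and put
\begin{equation}
\Xi_0\dfz-\int_0^1\frac{\psi_L(v)}{v}\,dv,\qquad
\Xi_1\dfz-\int_0^1\frac{\psi_L(v)}{1-v}\,dv.
\end{equation}

\stmt{Theorem 4:} {\em (Optimal local statistic). If $L$ is not admissible, then $C(1/2)=\infty$. If $L$ is admissible, the following hold for every $\lambda\in(0,1)$.
\begin{itemize}
\item[$i)$] $C(\lambda)\le\lambda\Xi_0+(1-\lambda)\Xi_1<\infty$. For $\lambda=1/2$ equality holds, and $L/2$ is a maximizer.
\item[$ii)$] The functional $J_\lambda$ has a maximizer $g$, unique up to an additive constant. It is a strictly increasing function of $L$, and almost surely
\begin{equation}
\boxed{\int_0^1\frac{e^{vg/\lambda}}{\E_0e^{vg/\lambda}}\,dv
=e^{L}\int_0^1\frac{e^{-vg/(1-\lambda)}}{\E_1e^{-vg/(1-\lambda)}}\,dv} \label{eq:EL}
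\end{equation}
\item[$iii)$] If the support of $L$ has at least three points, then $g$ is an affine function of $L$ only for $\lambda=1/2$.
\end{itemize}}

\stmt{Corollary:} {\em (The log-likelihood ratio is optimal at one threshold). Let all agents have the same model, let $A$ be doubly stochastic, and let $L$ be admissible with at least three points in its support. Let $r_0,r_1$ be the centralized exponents of the statistic $L$ with threshold $\eta$, and suppose that both are positive and finite.
\begin{itemize}
\item If $\eta\ne0$, some bounded statistic and threshold give $\cE_0>r_0$ and $\cE_1>r_1$ at all agents.
\item If $\eta=0$, then $(r_0,r_1)=(S\,\Xi_0,S\,\Xi_1)$, and no detector improves both exponents.
\end{itemize}}

\pf{Proof:} See Appendix D for both statements.\fin

\vspace*{6pt}
If $L$ is two-valued, every function of $L$ is affine, so this exception is necessary. Note also that the Bayesian criterion selects the threshold that equalizes the two exponents. That threshold is nonzero unless $\Xi_0=\Xi_1$.

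\section{Examples of Application}
\subsection{Energy Detection on a Ring}
Let the data be exponential, with mean $1$ under ${\cal H}_0$ and a larger mean under ${\cal H}_1$. The agents diffuse the data themselves, which are an affine function of $L$. They form a ring with $S\ge4$, and each gives weight $1/3$ to itself and to its two neighbors. Under ${\cal H}_0$ we have $t_k^+=3$ and $\phi(t)=S\,{\rm Li}_2(t/S)$ for $t\le S$, where ${\rm Li}_2$ is the dilogarithm. The variable $\bz$ has a gamma distribution, so~(\ref{eq:reg}) holds. For any threshold $\eta>\gamma_k^+=-(S/3)\ln(1-3/S)$, Theorem~1 gives
\begin{equation}
\lim_{\mu\to0}(-\mu\ln\alpha_{k,\mu})=3\eta-S\,{\rm Li}_2(3/S)\le3(\eta-1).
\end{equation}
Since $\gamma_k^+\to1$ as $S\to\infty$, every fixed $\eta>1$ eventually falls in this regime. The centralized exponent, by contrast, is proportional to $S$.

\subsection{A Statistic without an LDP}
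Let all agents have $\P[\bx=n!]$ proportional to $e^{-n!}$ for $n\ge1$, so that $\theta^+=1$. Let $A$ be doubly stochastic with a non-uniform row $k$, and let $a=\max_\ell a_{k,\ell}$. The event $\bz>a|\cK|\,n!$ forces one of $|\cK|$ samples to be at least $(n+1)!$. Its probability is therefore $O(e^{-(n+1)!})$, and~(\ref{eq:reg}) fails. Agent $k$ obeys no LDP, although the centralized system does.

\subsection{Gaussian Shift-in-Mean with One-Bit Quantization}
Test ${\cal N}(0,1)$ against ${\cal N}(\sqrt{2{\cal D}},1)$, whose divergence is ${\cal D}$, with $A$ doubly stochastic. At a fixed false-alarm level, the miss-detection exponent of a statistic $f$ with everywhere finite LMGF is~\cite[Sec.~VI]{MBMS1}
\[
S\,\sup_{u\ge0}\,[-u\,\E_0f-G_1(-uf)].
\]
For $f=L$ this equals $2S{\cal D}$. Now let $f$ be the indicator of $\{L>0\}$, and put $q=\E_0f=1-\E_1f$. Choosing $u=1/q$ bounds the supremum from below by
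\[
-1-\int_0^{1/q}\ln\big(q+(1-q)e^{-\tau}\big)\frac{d\tau}{\tau}
\ \ge\ -1+\Big(\ln\frac1{2q}\Big)\Big(\ln\frac1q-\ln\ln\frac1q\Big).
\]
Here, for large ${\cal D}$, we kept only the range $\tau\ge\ln(1/q)$. Since $\ln(1/q)\sim{\cal D}/4$ as ${\cal D}\to\infty$, one-bit quantization achieves at least $(1+o(1))\,S{\cal D}^2/16$. This comparison concerns the steady state at equal step-size, and says nothing about the transient.

\section{Concluding Remarks and Open Issues}
The exponents of diffusion-based detection are now known for every statistic that has a steady state, and so is their optimal trade-off. Some limitations remain. The exponents in Theorem~3 are lower limits, and the converse is proved along one sequence of step-sizes. We do not exclude that a non-threshold rule does better along an exceptional sequence. For binary data this question is tied to the absolute continuity of Bernoulli convolutions with parameter near one. We also give no prefactor above $\gamma_k^+$, and no closed-form solution of~(\ref{eq:EL}) for $\lambda\ne1/2$. Spatially dependent data and constraints on the adaptation time are not treated.

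\section*{Appendix A: Proof of Theorem 1}
We begin with some elementary properties. Statements about $t>0$ have symmetric versions for $t<0$.
\begin{enumerate}
\item The function $\chi_\ell(\tau)\dfz-\ln\E e^{-\tau|\bx_\ell|}$ is nondecreasing, and for small $\tau$ it is comparable to $\E\min(1,\tau|\bx_\ell|)$. Hence $\int_0^1\chi_\ell(\tau)\,d\tau/\tau$ is finite exactly when $\E\ln^+|\bx_\ell|$ is. Since $\psi_\ell(t)\ge-\chi_\ell(|t|)$, the function $\phi$ takes values in $(-\infty,\infty]$. It is convex, and it is lower semicontinuous by Fatou's lemma. It is infinite for $t>t_c^+$. On $(0,t_c^+)$ it is finite and smooth, with $\phi'(t)=\bar\psi(t)/t$, and $\phi''(t)>0$ by strict convexity of $\bar\psi$.

\item Let $\cI$ be the interior of the convex hull of the support of $\sum_\ell p_\ell\bx_\ell$. As $t\to\infty$, the ratio $\bar\psi(t)/t$ increases to $\bar\gamma\dfz\sup\cI$, and so does $\phi(t)/t$. For $\gamma\in\cI$ we thus have $\gamma t-\phi(t)\to-\infty$ as $|t|\to\infty$, so the supremum $\Phi(\gamma)$ is finite and attained. If $\bar\gamma<\infty$, then $\bar\gamma t-\bar\psi(t)$ is positive and increasing for $t>0$, so $\bar\gamma t-\phi(t)\to\infty$. Hence $\Phi$ is finite exactly on $\cI$.

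\item The function $\Phi_k^+$ is nondecreasing and convex. It is finite below $\bar\gamma$ and infinite from $\bar\gamma$ on, so it is right-continuous. The function $\Phi_k^-$ is nonincreasing. By concavity in $t$, at most one of the two is positive at any point. Moreover, $\inf\Phi_k=-\phi(0)=0$ by the Fenchel--Moreau theorem. It follows that
\begin{equation}
\inf_{\gamma'>\gamma}\Phi_k(\gamma')=\inf_{\gamma'\ge\gamma}\Phi_k(\gamma')=\Phi_k^+(\gamma). \label{eq:half}
\end{equation}
The same facts hold for $\Phi$ and $\Phi^\pm$.
\end{enumerate}

For a finite set $\cF$ of index pairs, let $\bY_\cF\dfz\sum_{(i,\ell)\notin\cF}w_{i,\ell}\bx_\ell(i)$. We write $\bY$ when $\cF$ is empty, so that $\ys=\mu\bY$. We use three lemmas, which are proved at the end of this appendix.

\stmt{Lemma 1:} Let $t>0$ satisfy $t\sup\{b_{k,\ell}(i):(i,\ell)\notin\cF\}<\theta_\ell^+$ for each $\ell$. Then
\[
\mu\ln\E e^{t\bY_\cF}=\mu\sum_{(i,\ell)\notin\cF}\psi_\ell(tw_{i,\ell})\longrightarrow\phi(t).
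\]

\stmt{Lemma 2:} Fix $\ell$, a number $c_0>0$, and a non-degenerate probability measure $\pi$ on a bounded interval $[-K,K]$. Let $\tilde\bx(i)$, $i\ge1$, have distributions that dominate $c_0\pi$ and may depend on $\mu$. Put $F_\mu(\xi)\dfz\prod_i|\E e^{j\xi w_{i,\ell}\tilde\bx(i)}|$.
\begin{itemize}
\item[$i)$] For every $T$ there is $c$ such that $F_\mu(\xi)\le e^{-c\xi^2/\mu}$ for $|\xi|\le T$ and all small $\mu$.
\item[$ii)$] There is a universal $\rho\in(0,1)$ with the following property. Put $\mu_m\dfz1-\rho^{1/m}$. Then, for some $c$, we have $F_\mu(\xi)\le(1+\xi^2)^{-c/\mu}$ for all $\xi\in\R$ whenever $\mu=\mu_m$ and $m$ is large.
\end{itemize}

\stmt{Lemma 3:} Let $\gamma\in\cI$.
\begin{itemize}
\item[$i)$] For every $\cF$ and every $\epsilon>0$, $\liminf\mu\ln\P[|\mu\bY_\cF-\gamma|<\epsilon]\ge-\Phi(\gamma)$.
\item[$ii)$] Let $\delta>0$. If $\mu=\mu_m$ and $m$ is large, the distribution of $\ys$ dominates $e^{-(\Phi(\gamma)+\delta)/\mu}$ times the Lebesgue measure on $[\gamma,\gamma+\mu]$.
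\end{itemize}

\pf{Proof of Part $i)$ of Theorem 1.} Chernoff's bound and Lemma~1, for $0\le t<t_k^+$, give
\begin{equation}
\limsup\mu\ln\P[\ys\ge\gamma]\le-\Phi_k^+(\gamma). \label{eq:chernoff}
\end{equation}
The endpoint $t=t_k^+$ may be included in the supremum because $\phi$ is convex and lower semicontinuous. Now let $\Gamma$ be closed and $0<r<\inf_\Gamma\Phi_k$. The set $\{\Phi_k\le r\}$ is a nonempty closed interval disjoint from $\Gamma$. The part of $\Gamma$ to its right, if nonempty, has a smallest point, and there $\Phi_k^+>r$. Applying~(\ref{eq:chernoff}) at that point, and arguing symmetrically on the left, proves the upper bound.

The lower bound with $\Phi$ follows from Lemma~3$i)$ and property~2). For the lower bound with $\Phi_k$, it remains by symmetry to treat neighborhoods of a point $\gamma>\gamma_k^+$. Write
\[
t=t_k^+,\quad u=\gamma-\gamma_k^+,\quad
\bz_\mu=\sum_{(i,\ell)\in\cK}w_{i,\ell}\bx_\ell(i),\quad \br_\mu=\mu\bY_\cK.
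\]
Then $\ys=\mu\bz_\mu+\br_\mu$, and the two terms are independent. The variable $\bz$ and each of its summands have finite exponential moments of every order in $[0,t)$, and of no order above $t$. Therefore
\begin{equation}
\limsup_{s\to\infty}s^{-1}\ln\P[\bz>s]=-t. \label{eq:abscissa}
\end{equation}
For $W>0$, let ${\cal B}$ be the event that every summand of $\bz$ is at most $W/\mu$. Then $\limsup\mu\ln\P[{\cal B}^c]\le-tW$. If ${\cal B}$ occurs and either $\bz$ or $\bz_\mu$ is positive, every summand is $O(1/\mu)$ in absolute value. Since $(1-\mu)^{i-1}=1+O(\mu)$ on $\cK$, we obtain
\begin{equation}
|\bz-\bz_\mu|=O(1)\quad\text{on }{\cal B}\cap\{\max(\bz,\bz_\mu)>0\}, \label{eq:close}
\end{equation}
with a deterministic bound.

Choose $s_n\to\infty$ attaining~(\ref{eq:abscissa}), and take $\mu=u/s_n$ and $W=2u$. Along this sequence,
\[
\P[|\mu\bz_\mu-u|<2\epsilon]\ \ge\ \P[\mu\bz>u]-\P[\mu\bz>u+\epsilon]-\P[{\cal B}^c]\ =\ e^{-(tu+o(1))/\mu}.
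\]
Lemma~3$i)$ applies to $\br_\mu$ at the point $\gamma_k^+\in\cI$. With~(\ref{eq:affine}), it gives
\begin{equation}
\P[|\ys-\gamma|<3\epsilon]\ge e^{-(\Phi_k(\gamma)+o(1))/\mu}. \label{eq:local}
\end{equation}
This proves part $i)$. If~(\ref{eq:reg}) holds, every sequence $s_n\to\infty$ is allowed, so~(\ref{eq:local}) holds as $\mu\to0$ without restriction.

\pf{Proof of Part $ii)$ of Theorem 1.} The value of the upper limit follows from part $i)$ and~(\ref{eq:half}). If $\gamma\le\gamma_k^+$, then $\Phi_k^+(\gamma)=\Phi^+(\gamma)$, and the lower bound with $\Phi$ shows that the limit exists. If $\gamma>\gamma_k^+$ and~(\ref{eq:reg}) holds, the limit exists by~(\ref{eq:local}).

Suppose now that $\gamma>\gamma_k^+$ and~(\ref{eq:reg}) fails, and keep the notation above. There are $\delta>0$ and $s_n\to\infty$ with $\P[\bz>s_n]\le e^{-(t+\delta)s_n}$. Fix $\epsilon\in(0,u/2)$ with $(3t+2\delta)\epsilon<\delta u$, and take $\mu=(u-2\epsilon)/s_n$. For $W$ and $n$ large,~(\ref{eq:close}) gives
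\[
\P[\mu\bz_\mu>u-\epsilon]\le\P[\bz>s_n]+\P[{\cal B}^c]\le2e^{-(t+\delta)(u-2\epsilon)/\mu}.
\]
Since the pairs in $\cK$ have been removed, Lemma~1 applies to $\bY_\cK$ on a neighborhood of $t$. We split $\{\ys>\gamma\}$ into three parts.

On the part where $|\br_\mu-\gamma_k^+|\le\epsilon$, we have $\mu\bz_\mu>u-\epsilon$. By independence and Chernoff's bound for $\br_\mu$, this part has exponent at least
\[
(t+\delta)(u-2\epsilon)+t(\gamma_k^+-\epsilon)-\phi(t)=\Phi_k(\gamma)+\delta u-(3t+2\delta)\epsilon>\Phi_k(\gamma).
\]
On the parts where $\pm(\br_\mu-\gamma_k^+)>\epsilon$, apply Markov's inequality to $\exp\{(s\ys+\nu\br_\mu)/\mu\}$, with $0<s<t$ and a small $\nu$ such that $\pm\nu>0$. The factor $\E e^{s\bz_\mu}$ stays bounded. Letting $s\uparrow t$ and using $\gamma_k^+=\phi'(t)$, we find that the exponent is at least
\[
t\gamma+\nu\gamma_k^++|\nu|\epsilon-\phi(t+\nu)=\Phi_k(\gamma)+|\nu|\epsilon-O(\nu^2)>\Phi_k(\gamma).
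\]
Hence $\liminf\mu\ln\P[\ys>\gamma]<-\Phi_k^+(\gamma)$, and the limit does not exist.

\pf{Proof of Parts $iii)$ and $iv)$ of Theorem 1.} If both tails are regular, part $i)$ and the unrestricted form of~(\ref{eq:local}) give the LDP. Conversely, suppose that an LDP holds with rate function $I$. Then
\[
I(\gamma)=-\lim_{\epsilon\downarrow0}\limsup_{\mu\to0}\mu\ln\P[|\ys-\gamma|<\epsilon]=\Phi_k(\gamma),
\]
where the second equality follows from part $i)$. By~(\ref{eq:half}), the limits in part $ii)$ then exist for every $\gamma$, so both tails are regular. Part $iv)$ follows from part $iii)$ and~(\ref{eq:affine}).\fin

\vspace*{6pt}
It remains to prove the lemmas.

\pf{Proof of Lemma 1.} Write $\mu\sum_i$ as an integral over $s>0$, with $i=\lceil s/\mu\rceil$. For fixed $s$ we have $w_{i,\ell}\to p_\ell e^{-s}$, and
\begin{equation}
(1-\mu)^{i-1}\le\min(1,e^{1-s}). \label{eq:dom}
\end{equation}
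On a compact interval $[0,\tau_1]$ with $\tau_1<\theta_\ell^+$, convexity gives $|\psi_\ell(\tau)|\le c\tau+\chi_\ell(\tau)$. By property~1) and dominated convergence, $\mu$ times the series tends to $\int_0^\infty\bar\psi(te^{-s})\,ds=\phi(t)$. The same bound holds with $t$ slightly increased. The exponentials of the partial sums are therefore uniformly integrable, and the series equals $\ln\E e^{t\bY_\cF}$.\fin

\pf{Proof of Lemma 2.} Let $\bm\delta$ be the difference of two independent samples from $\pi$. Since $1-\cos2\pi u\ge8\|u\|^2$, symmetrization gives
\[
|\E e^{j\zeta\tilde\bx(i)}|^2\le1-c_0^2\,\E[1-\cos\zeta\bm\delta]\le1-8c_0^2\,\E\|\zeta\bm\delta/2\pi\|^2.
\]
Hence
\[
F_\mu(\xi)\le\exp\{-4c_0^2\,\E\,\Sigma(\xi\bm\delta/2\pi)\},\qquad
\Sigma(u)\dfz\sum_{i\ge1}\|uw_{i,\ell}\|^2.
\]
The variable $\bm\delta$ is bounded and is not almost surely zero. It therefore suffices to prove that $\Sigma(u)\ge cu^2/\mu$ on bounded sets, and that $\Sigma(u)\ge(c/\mu)\ln|u|$ for all large $|u|$ when $\mu=\mu_m$.

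Let $|u|\le V$, where $V\ge1$. For small $\mu$, at least $1/(2\mu)$ indices satisfy $1/(4V)\le(1-\mu)^{i-1}\le1/(2V)$, and all of them have $b_{k,\ell}(i)\ge p_\ell/2$. For these indices, $\|uw_{i,\ell}\|=|u|w_{i,\ell}\ge|u|p_\ell/(8V)$. This proves the first bound.

For the second bound we use the Erd\H{o}s--Kahane theorem~\cite[Prop.~2.2]{Shmerkin}. It provides $\vartheta>1$ and an integer $q$ such that, for all large $N$ and all $\tau\in[1,\vartheta]$, at least $N/q$ of the integers $n\in\{0,\dots,N-1\}$ satisfy $\|\tau\vartheta^n\|\ge1/q$. Setting $\rho=1/\vartheta$ and writing $|u|=\tau\vartheta^N$, we get
\begin{equation}
\sum_{n\ge0}\|u\rho^n\|^2\ge c_1\ln|u|-c_2\qquad\text{for all }u\ne0. \label{eq:EK}
\end{equation}
Let $|u|\ge1$ and $i_0=\lceil\ln|u|/\ln(1/\kappa)\rceil$. By~(\ref{eq:perron}), $\sum_{i>i_0}u^2(b_{k,\ell}(i)-p_\ell)^2\le c_3$. The inequality $\|a+b\|^2\ge\frac12\|a\|^2-b^2$ then yields
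\[
\Sigma(u)\ge\frac12\sum_{i\ge i_0}\|up_\ell(1-\mu)^{i}\|^2-c_3.
\]
For $\mu=\mu_m$, split the sum into its $m$ residue classes modulo $m$, and apply~(\ref{eq:EK}) to each. This gives
\[
\Sigma(u)\ge\frac m2\Big[c_1\ln\big(|u|\,p_\ell\,\rho\,(1-\mu)^{i_0}\big)-c_2\Big]-c_3.
\]
For large $m$ we have $(1-\mu)^2\ge\kappa$, so $(1-\mu)^{i_0}\ge(\kappa/|u|)^{1/2}$. Thus $\Sigma(u)\ge m(\frac{c_1}{4}\ln|u|-c_4)$, where $c_4$ does not depend on $m$. Since $m\mu_m\to\ln(1/\rho)$, the second bound follows.\fin

\pf{Proof of Lemma 3.} For large $M$, put $K_i=M(1-\mu)^{-(i-1)/2}$. Let ${\cal A}$ be the event that $|\bx_\ell(i)|\le K_i$ for all $(i,\ell)\notin\cF$. With $\psi_\ell(\tau;K)\dfz\ln\E[e^{\tau\bx_\ell};|\bx_\ell|\le K]$, we have
\[
\Lambda^M_\mu(t)\dfz\ln\E[e^{t\bY_\cF};{\cal A}]=\sum_{(i,\ell)\notin\cF}\psi_\ell(tw_{i,\ell};K_i).
\]
For $K\ge M$, we have $|\psi_\ell(\tau;K)|\le|\tau|K+2\P[|\bx_\ell|>K]$. For $i=\lceil s/\mu\rceil$, inequality~(\ref{eq:dom}) gives $w_{i,\ell}K_i\le Me^{(1-s)/2}$ and $K_i\ge Me^{(s-1)/2}$. By~(\ref{eq:log}) and dominated convergence,
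\[
\mu\Lambda^M_\mu(t)\longrightarrow\phi_M(t)\dfz\sum_\ell\int_0^\infty\psi_\ell(tp_\ell e^{-s};Me^{s/2})\,ds
\]
for all real $t$. The convergence is locally uniform by convexity. The functions $\phi_M$ are finite, and they increase to $\phi$ as $M\to\infty$.

Fix $\delta>0$. By property~2), we may choose $R$ with $\gamma t-\phi(t)<0$ at $t=\pm R$. For large $M$, the continuous function $\gamma t-\phi_M(t)$ is negative at $\pm R$ and nonnegative at $0$. It is also smaller than $\Phi(\gamma)+\delta/2$ on $[-R,R]$, because the compact sets where this fails decrease to the empty set. Fix such an $M$. For small $\mu$, the concave function $\gamma t-\mu\Lambda_\mu^M(t)$ then has a maximizer $t_\mu\in(-R,R)$, and its maximum is below $\Phi(\gamma)+\delta/2$.

Let $\tilde\P$ be the probability measure with density $\exp\{t_\mu\bY_\cF-\Lambda^M_\mu(t_\mu)\}$ on ${\cal A}$, and zero elsewhere. For every Borel set $\Gamma\subset[\gamma-\epsilon,\gamma+\epsilon]$,
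\begin{equation}
\P[\mu\bY_\cF\in\Gamma]\ge e^{-(\Phi(\gamma)+\delta/2+R\epsilon)/\mu}\;\tilde\P[\mu\bY_\cF\in\Gamma]. \label{eq:tilt}
\end{equation}
Under $\tilde\P$, the summands of $\bY_\cF$ are independent and bounded by $M$. The mean of $\bY_\cF$ is $\gamma/\mu$, because $t_\mu$ is a stationary point. Its variance satisfies $\sigma_\mu^2\le\sum w_{i,\ell}^2K_i^2\le M^2/\mu$. By Chebyshev's inequality, $\tilde\P[|\mu\bY_\cF-\gamma|<\epsilon]\to1$. Since $\delta$ and $\epsilon$ can be taken arbitrarily small, part $i)$ follows.

For part $ii)$, let $\cF$ be empty. Choose $\ell$ and $K\le M$ such that the distribution $\pi$ of $\bx_\ell$, conditioned on $|\bx_\ell|\le K$, is non-degenerate. Under $\tilde\P$, the distribution of each $\bx_\ell(i)$ dominates $e^{-2RM}\P[|\bx_\ell|\le K]\,\pi$, so Lemma~2 applies. Letting $\xi\to0$ in Lemma~2$i)$ gives $\sigma_\mu^2\ge c/\mu$. By Lindeberg's theorem, $(\bY-\gamma/\mu)/\sigma_\mu$ converges in distribution to a standard normal variable. For $\mu=\mu_m$ with $m$ large, Lemma~2$ii)$ bounds the modulus of its characteristic function by
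\[
(1+\mu\xi^2/M^2)^{-c/\mu}\le(1+c\,\xi^2/M^2)^{-1}.
\]
By Fourier inversion and dominated convergence, it has a density that converges uniformly to the standard normal density. Hence the density of $\ys$ under $\tilde\P$ is at least $1/(3\mu\sigma_\mu)\ge1$ on $[\gamma,\gamma+\mu]$. Inequality~(\ref{eq:tilt}) with $\epsilon=\mu$ completes the proof.\fin

\section*{Appendix B: Proof of Theorem 2}
Let $\Lambda_\mu(t)\dfz\ln\E e^{t\bY}$. We first show that, locally uniformly on $(0,t_k^+)$,
\begin{equation}
\Lambda_\mu(t)=\frac{\phi(t)}{\mu}+\frac{t\phi'(t)-\phi(t)}{2}+\Delta_k(t)+o(1). \label{eq:expand}
\end{equation}
Put $H(s)=\bar\psi(te^{-s})$ and $\hat\mu=-\ln(1-\mu)$. Since $\bar\psi$ is convex and continuous on $[0,t]$,
\[
\int_0^\infty|H''(s)|\,ds\le\int_0^t\big(|\bar\psi'(\tau)|+\tau\bar\psi''(\tau)\big)d\tau
\le\int_0^t|\bar\psi'(\tau)|\,d\tau+t\bar\psi'(t)-\bar\psi(t)<\infty.
\]
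The trapezoidal rule therefore gives
\[
\sum_{i\ge0}H(i\hat\mu)=\frac{\phi(t)}{\hat\mu}+\frac{\bar\psi(t)}{2}+O(\mu).
\]
As $1/\hat\mu=1/\mu-1/2+O(\mu)$ and $\bar\psi(t)=t\phi'(t)$, this accounts for the first two terms of~(\ref{eq:expand}). By Lemma~1, the remainder of $\Lambda_\mu(t)$ is
\[
\sum_{i,\ell}\big[\psi_\ell(t(1-\mu)^{i-1}b_{k,\ell}(i))-\psi_\ell(t(1-\mu)^{i-1}p_\ell)\big].
\]
For $0<\tau\le\tau_1<\theta_\ell^+$ we have $\psi_\ell(\tau)\le\tau\psi_\ell'(\tau)\le\tau\psi'_\ell(\tau_1)$, so $\tau\psi_\ell'(\tau)$ is bounded. For large $i$, the terms above are thus at most $c\,|\ln(b_{k,\ell}(i)/p_\ell)|=O(\kappa^i)$ in absolute value, uniformly in $\mu$. Their sum converges locally uniformly to $\Delta_k(t)$, which is continuous. This proves~(\ref{eq:expand}).

Now let $\tilde\P$ have density $e^{t\bY-\Lambda_\mu(t)}$, and put $\bU=\bY-\gamma/\mu$. Let $g(u)=e^{-tu}$ for $u>0$, and $g(u)=0$ otherwise. Then
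\begin{equation}
\P[\ys>\gamma]=e^{\Lambda_\mu(t)-t\gamma/\mu}\;\tilde\E g(\bU). \label{eq:BR}
\end{equation}
For every real $s$, expansion~(\ref{eq:expand}) gives
\[
\ln\tilde\E e^{s\sqrt\mu\,\bU}=\Lambda_\mu(t+s\sqrt\mu)-\Lambda_\mu(t)-s\gamma/\sqrt\mu\longrightarrow s^2\phi''(t)/2.
\]
So $\sqrt\mu\,\bU$ converges in distribution to ${\cal N}(0,\phi''(t))$. The statistics remain independent under $\tilde\P$, and their densities relative to the original distributions are bounded below on compact sets, uniformly in $i$ and $\mu$. Hence Lemma~2$i)$ gives $|\tilde\E e^{j\xi\bU}|\le e^{-c\xi^2/\mu}$ on any bounded interval of $\xi$.

Let $\tilde g$ be continuous and integrable, with a compactly supported Fourier transform $\hat g$. By dominated convergence,
\[
\frac{\tilde\E\tilde g(\bU)}{\sqrt\mu}=\frac1{2\pi}\int\hat g(\sqrt\mu\,\xi)\;\tilde\E e^{j\xi\sqrt\mu\,\bU}\,d\xi
\longrightarrow\frac{\int\tilde g(u)\,du}{\sqrt{2\pi\phi''(t)}}.
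\]
By~\cite{GV}, for every $\epsilon>0$ there are functions $g_-\le g\le g_+$ of this kind with $\int(g_+-g_-)<\epsilon$. The same limit therefore holds for $g$, whose integral is $1/t$. Inserting this and~(\ref{eq:expand}) into~(\ref{eq:BR}), and using $t\gamma-\phi(t)=\Phi(\gamma)$, proves the theorem.\fin

\section*{Appendix C: Proof of Theorem 3}
A superscript $(h)$ indicates that a quantity is computed under ${\cal H}_h$. For given statistics $f_\ell$, we have
\begin{equation}
-\lambda\,\phi^{(0)}\Big(\frac s\lambda\Big)-(1-\lambda)\,\phi^{(1)}\Big(\frac{-s}{1-\lambda}\Big)
=\sum_{\ell=1}^SJ_{\lambda,\ell}(s\,p_\ell f_\ell). \label{eq:link}
\end{equation}

We first show that bounded functions suffice in the definition of $C(\lambda)$. Suppose that $G_h(f)<\infty$, the value $-\infty$ being allowed, and let $f^{[n]}$ be $f$ clipped to $[-n,n]$. For $v<1$, we have $\E_he^{vf^{[n]}}\to\E_he^{vf}$. The integrands defining $G_h(f^{[n]})$ are bounded above by $v^{-1}\ln\E_he^{v\max(f,0)}$. This bound is integrable on $(0,1)$, because it is nonnegative, nondecreasing, and at most $v^{-1}\ln(1+\E_he^{vf})$. Fatou's lemma gives
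\begin{equation}
\limsup_{n\to\infty}G_h(f^{[n]})\le G_h(f), \label{eq:clip}
\end{equation}
and the claim follows.

\pf{Proof that $b)$ implies $c)$.} Choose bounded $g_\ell$ with $\sum_\ell J_{\lambda,\ell}(g_\ell)>\lambda r_0+(1-\lambda)r_1$, and put $f_\ell=g_\ell/p_\ell$. Let $t=1/\lambda$ and $u=1/(1-\lambda)$. By~(\ref{eq:link}) with $s=1$, there is $\eta$ such that
\[
\lambda[r_0+\phi^{(0)}(t)]<\eta<-(1-\lambda)[r_1+\phi^{(1)}(-u)].
\]
Equivalently,
\begin{equation}
t\eta-\phi^{(0)}(t)>r_0,\qquad -u\eta-\phi^{(1)}(-u)>r_1. \label{eq:two}
\end{equation}
The statistics are bounded, so Lemma~1 applies at every agent, and Chernoff's bound gives $c)$. Clearly $c)$ implies $a)$.

\pf{Proof that $a)$ implies $b)$.} By increasing $r_0$ and $r_1$ slightly, we may assume that they are positive. The $f_\ell$ are not all almost surely constant, since otherwise $\alpha_{k,\mu}+\beta_{k,\mu}=1$. By mutual absolute continuity, the interval $\cI$ is the same under both hypotheses. By properties~2) and~3) of Appendix~A, the sets
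\[
U_h\dfz\{\gamma:\Phi^{(h)}(\gamma)\le r_h\},\qquad h=0,1,
\]
are nonempty closed intervals contained in $\cI$.

We claim that they are disjoint. Suppose that $\gamma\in U_0\cap U_1$. Averaged over the interval $[\gamma,\gamma+\mu]$, the rule takes one of the two decisions with probability at least $1/2$. By Lemma~3$ii)$, for any $\delta>0$ and $\mu=\mu_m$ with $m$ large,
\[
\alpha_{k,\mu}\ge\frac\mu2\,e^{-(r_0+\delta)/\mu}\qquad\text{or}\qquad
\beta_{k,\mu}\ge\frac\mu2\,e^{-(r_1+\delta)/\mu}.
\]
For small $\delta$ this contradicts $a)$.

Replacing every $f_\ell$ by $-f_\ell$ if necessary, we may assume that $U_0$ lies to the left of $U_1$. Choose $\eta$ strictly between them. Then $\Phi^{(0)}(\eta)>r_0$. The function $\Phi^{(0),-}$ is nonincreasing and at most $r_0$ on $U_0$, so in fact $\Phi^{(0),+}(\eta)>r_0$. Likewise $\Phi^{(1),-}(\eta)>r_1$. Hence~(\ref{eq:two}) holds for some $t,u>0$.

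Put $\lambda=u/(t+u)$ and $s=\lambda t=(1-\lambda)u$. Add the two inequalities in~(\ref{eq:two}) with weights $\lambda$ and $1-\lambda$. The threshold $\eta$ cancels, and~(\ref{eq:link}) gives~(\ref{eq:region}).\fin

\section*{Appendix D: Proof of Theorem 4 and of the Corollary}
We have $G_0(L)=-\Xi_0$ and $G_1(-L)=-\Xi_1$, and both are nonpositive because $\psi_L\le0$ on $[0,1]$. Suppose that $\E_0\ln^+|L|=\infty$. Since $\E_0e^L=1$, the divergence is due to the negative part $L^-$. For $0\le v\le1$,
\[
\psi_L(v)\le\E_0e^{vL}-1\le v-\E_0[1-e^{-vL^-}],
\]
and integration against $dv/v$ gives $\Xi_0=\infty$. Similarly, $\E_1\ln^+|L|=\infty$ implies $\Xi_1=\infty$. In either case,~(\ref{eq:clip}) shows that $J_{1/2}(L^{[n]}/2)\to\infty$. From now on $L$ is admissible, so $\Xi_0$ and $\Xi_1$ are finite by property~1) of Appendix~A.

\pf{Proof of Part $i)$ of Theorem 4.} For $v\in(0,1)$, let $dP_v=e^{vL-\psi_L(v)}dP_0$. Then
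\[
D(P_v\|P_0)=v\psi_L'(v)-\psi_L(v),\qquad D(P_v\|P_1)=-(1-v)\psi_L'(v)-\psi_L(v).
\]
Since $\psi_L(0)=\psi_L(1)=0$, it follows that
\[
\int_0^1D(P_v\|P_0)\frac{dv}{v}=\Xi_0,\qquad \int_0^1D(P_v\|P_1)\frac{dv}{1-v}=\Xi_1.
\]
For bounded $g$, define
\[
\delta(v)\dfz\frac\lambda v\Big[\ln\E_0e^{vg/\lambda}+D(P_v\|P_0)\Big]
+\frac{1-\lambda}{1-v}\Big[\ln\E_1e^{-(1-v)g/(1-\lambda)}+D(P_v\|P_1)\Big].
\]
By Jensen's inequality, the first term is at least $\int g\,dP_v$, and the second is at least $-\int g\,dP_v$. Thus $\delta(v)\ge0$. With $\bar\Xi\dfz\lambda\Xi_0+(1-\lambda)\Xi_1$, we obtain
\begin{equation}
0\le\int_0^1\delta(v)\,dv=\bar\Xi-J_\lambda(g). \label{eq:gap}
\end{equation}
Bounded functions suffice, so $C(\lambda)\le\bar\Xi$. Finally, $J_{1/2}(L/2)=(\Xi_0+\Xi_1)/2$.

\pf{Proof of Part $ii)$ of Theorem 4.} Take a maximizing sequence of bounded functions $g_n$ with $J_\lambda(g_n)\ge0$. By~(\ref{eq:gap}), for each $n$ there is $v\in[1/4,3/4]$ with $\delta(v)\le2\bar\Xi$. Drop the divergences from $\delta(v)$, and use the fact that $s^{-1}\ln\E e^{sg}$ is nondecreasing in $s>0$. This gives
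\[
\ln\E_0e^{g_n/4}+\ln\E_1e^{-g_n/4}\le\bar\Xi/2.
\]
After adding constants, we may assume that
\begin{equation}
\E_0e^{g_n/4}\le1,\qquad \E_1e^{-g_n/4}\le e^{\bar\Xi/2}. \label{eq:coercive}
\end{equation}
The sequence is then bounded in the space of square-integrable functions for the measure $\min(P_0,P_1)$, which is equivalent to $P_0$ and $P_1$. By weak compactness and Mazur's lemma, we may pass to convex combinations that converge almost surely to some $g$. They still form a maximizing sequence, by concavity, and they still satisfy~(\ref{eq:coercive}).

For $s>0$, a change of measure gives
\[
\P_0[g_n<-s]\le\P_0[L<-s/8]+e^{s/8}\,\P_1[g_n<-s]\le\P_0[L<-s/8]+e^{\bar\Xi/2-s/8}.
\]
Under $P_0$, the negative parts of all the $g_n$ are therefore stochastically dominated by a single variable $\bm W\ge0$ with $\E\ln^+\bm W<\infty$. Hence
\[
v^{-1}\ln\E_0e^{vg_n/\lambda}\ge v^{-1}\ln\E e^{-v\bm W/\lambda},
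\]
and the right-hand side is integrable on $(0,1)$. Two applications of Fatou's lemma give $G_0(g/\lambda)\le\liminf G_0(g_n/\lambda)$. The argument for $G_1$ is symmetric. These tail bounds and~(\ref{eq:coercive}) also show that $g$ is admissible. Thus $g$ is a maximizer. It is unique up to a constant because, by H\"older's inequality, $f\mapsto\ln\E e^f$ is strictly convex modulo constants.

Put $Z_0(v)=\E_0e^{vg/\lambda}$ and $Z_1(v)=\E_1e^{-vg/(1-\lambda)}$. These functions are finite for $v<1$ and bounded away from zero. Let $\varphi$ be bounded, and differentiate $J_\lambda(g+\epsilon\varphi)$ at $\epsilon=0$. Differentiation under the integral is justified, since the derivative of the integrand is at most $2\sup|\varphi|$ in absolute value. We obtain
\[
\int_0^1\frac{\E_0[\varphi\,e^{vg/\lambda}]}{Z_0(v)}\,dv=\int_0^1\frac{\E_1[\varphi\,e^{-vg/(1-\lambda)}]}{Z_1(v)}\,dv.
\]
As $\varphi$ is arbitrary, this is~(\ref{eq:EL}). It states that $L=T(g)$, where
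\[
T(x)=\ln\int_0^1\frac{e^{vx/\lambda}}{Z_0(v)}\,dv-\ln\int_0^1\frac{e^{-vx/(1-\lambda)}}{Z_1(v)}\,dv
\]
is continuous and strictly increasing. Hence $g=T^{-1}(L)$.

\pf{Proof of Part $iii)$ of Theorem 4.} Suppose that $aL$ is a maximizer. Then $a>0$ by part $ii)$. Put $t=a/\lambda$ and $u=a/(1-\lambda)$, so that $Z_0(v)=e^{\psi_L(vt)}$ and $Z_1(v)=e^{\psi_L(1-vu)}$. Equation~(\ref{eq:EL}) states that the function
\[
N(x)\dfz\int e^{sx}\,\sigma(s)\,ds,\qquad
\sigma(s)\dfz e^{-\psi_L(s)}\Big[\frac1t\,\mathbf 1_{(0,t)}(s)-\frac1u\,\mathbf 1_{(1-u,1)}(s)\Big],
\]
vanishes on the support of $L$. The factor $e^{-\psi_L(s)}$ is positive on both intervals, and the bracket changes sign at most twice.

Assume that $(t,u)\ne(1,1)$, so that $\sigma$ is not almost everywhere zero. There is a polynomial $Q$ of degree at most two, with real roots, such that $Q\sigma\ge0$. Then
\[
Q(d/dx)\,N(x)=\int e^{sx}Q(s)\sigma(s)\,ds>0.
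\]
By Rolle's theorem, each factor $d/dx-s_i=e^{s_ix}(d/dx)e^{-s_ix}$ reduces the number of real zeros by at most one. Hence $N$ has at most two zeros, which is a contradiction. Therefore $t=u=1$, that is, $\lambda=a=1/2$.\fin

\pf{Proof of the Corollary.} The centralized exponents are
\[
r_0=S\sup_{t\ge0}[t\eta-G_0(tL)],\qquad r_1=S\sup_{u\ge0}[-u\eta-G_1(-uL)].
\]
They are positive and finite, so by properties~2) and~3) of Appendix~A the suprema are attained at some $t,u>0$. With $\lambda=u/(t+u)$ and $a=\lambda t$, we have
\[
\lambda r_0+(1-\lambda)r_1=S\,J_\lambda(aL).
\]
If $aL$ is not a maximizer of $J_\lambda$, then~(\ref{eq:region}) holds, and Theorem~3 improves both exponents.

If $aL$ is a maximizer, then $t=u=1$ by the proof of part $iii)$. The left derivative of $G_0(tL)$ at $t=1$ is $\psi_L(1)=0$, so a maximum at $t=1$ requires $\eta\ge0$. Likewise, a maximum at $u=1$ requires $\eta\le0$. Hence $\eta=0$, which proves the first claim.

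For $\eta=0$, the suprema are attained at $t=u=1$, because $\psi_L$ is negative on $(0,1)$ and positive outside $[0,1]$. This gives $r_h=S\,\Xi_h$. By Theorem~4$i)$, condition~(\ref{eq:region}) then fails for every $\lambda$, and Theorem~3 completes the proof.\fin

\begin{thebibliography}{99}
\bibitem{MBMS1} V.~Matta, P.~Braca, S.~Marano, and A.~H.~Sayed, ``Diffusion-based adaptive distributed detection: Steady-state performance in the slow adaptation regime,'' {\em IEEE Trans. Inf. Theory}, vol.~62, 2016. arXiv:1401.5742.
\bibitem{MBMS2} V.~Matta, P.~Braca, S.~Marano, and A.~H.~Sayed, ``Distributed detection over adaptive networks: Refined asymptotics and the role of connectivity,'' {\em IEEE Trans. Signal Inf. Process. Netw.}, vol.~2, 2016. arXiv:1601.07011.
\bibitem{ASL} V.~Bordignon, V.~Matta, and A.~H.~Sayed, ``Adaptive social learning,'' {\em IEEE Trans. Inf. Theory}, vol.~67, 2021.
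\bibitem{Hu} P.~Hu, V.~Bordignon, S.~Vlaski, and A.~H.~Sayed, ``Optimal aggregation strategies for social learning over graphs,'' {\em IEEE Trans. Inf. Theory}, vol.~69, 2023. arXiv:2203.07065.
\bibitem{Bajovic} D.~Bajovi\'c, D.~Jakoveti\'c, J.~M.~F.~Moura, J.~Xavier, and B.~Sinopoli, ``Large deviations performance of consensus+innovations distributed detection with non-Gaussian observations,'' {\em IEEE Trans. Signal Process.}, vol.~60, 2012.
\bibitem{CSMS} M.~Carpentiero, F.~Scala, V.~Matta, and A.~H.~Sayed, ``A fundamental limit in decentralized decision-making,'' arXiv:2609.07479, 2026.
\bibitem{KS} R.~Kiesel and U.~Stadtm\"uller, ``A large deviation principle for weighted sums of independent identically distributed random variables,'' {\em J. Math. Anal. Appl.}, vol.~251, 2000.
\bibitem{BGR} B.~Bercu, F.~Gamboa, and A.~Rouault, ``Large deviations for quadratic forms of stationary Gaussian processes,'' {\em Stochastic Process. Appl.}, vol.~71, 1997.
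\bibitem{MNP} M.~Ma\"ida, J.~Najim, and S.~P\'ech\'e, ``Large deviations for weighted empirical mean with outliers,'' {\em Stochastic Process. Appl.}, vol.~117, 2007. arXiv:math/0605491.
\bibitem{Najim} J.~Najim, ``A Cram\'er type theorem for weighted random variables,'' {\em Electron. J. Probab.}, vol.~7, 2002.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, {\em Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{BR} R.~R.~Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' {\em Ann. Math. Statist.}, vol.~31, 1960.
\bibitem{Stone} C.~Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' {\em Ann. Math. Statist.}, vol.~36, 1965.
\bibitem{Erdos} P.~Erd\H{o}s, ``On the smoothness properties of a family of Bernoulli convolutions,'' {\em Amer. J. Math.}, vol.~62, 1940.
\bibitem{Kahane} J.-P.~Kahane, ``Sur la distribution de certaines s\'eries al\'eatoires,'' {\em Bull. Soc. Math. France, M\'emoire} 25, 1971.
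\bibitem{Shmerkin} P.~Shmerkin, ``On the exceptional set for absolute continuity of Bernoulli convolutions,'' {\em Geom. Funct. Anal.}, vol.~24, 2014. arXiv:1303.3992.
\bibitem{GV} S.~W.~Graham and J.~D.~Vaaler, ``A class of extremal functions for the Fourier transform,'' {\em Trans. Amer. Math. Soc.}, vol.~265, 1981.
\end{thebibliography}

\end{document}
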